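\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Sharp nonlinear stability in the energy norm for steady states
of the Schr\"odinger-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mixed states of the repulsive Schr\"odinger-Poisson system
on a bounded domain. Markowich, Rein and Wolansky showed that near
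certain steady states an energy-Casimir functional controls the electric
field. We show that it controls the entire density operator in the energy
norm. As a result, every steady state of finite energy with a
non-increasing equation of state is Lyapunov stable in this norm. For
continuous equations of state the modulus of stability is explicit and
depends neither on Planck's constant nor on the shape of the domain.
For the usual equations of state, a perturbation of size $\delta$ remains
of size $O(\sqrt\delta)$ for all times. We construct a resonant solution
which attains this bound, and a non-monotone steady state which is unstable.
\end{abstract}

\section{Introduction}

In the mean-field approximation, quantum particles which repel each other
by Coulomb forces and are confined to a smooth bounded domain
$\Omega\subset\R^3$ obey the Schr\"odinger-Poisson system
\begin{gather}
i\hbar\,\partial_t\psi_k=H_V\psi_k,\qquad H_V:=1-\hbar^2\Delta+V,
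\qquad k\in\N, \label{schr}\\
-\Delta V=n,\qquad n=\hbar^3\sum_k\lambda_k|\psi_k|^2, \label{poi}\\
\psi_k=0,\quad V=0\quad\text{on }\partial\Omega. \label{bc}
\end{gather}
The wave functions $\psi_k$ form an orthonormal basis of $L^2(\Omega)$,
and $\lambda_k\ge0$ are their occupation numbers. The constant $1$ in $H_V$
only affects a common phase. We keep Planck's constant $\hbar>0$, with
the semiclassical normalization of $n$, because our estimates will not
depend on it. The physical state is the density operator
$R=\sum_k\lambda_k\proj{\psi_k}$, which satisfies
$i\hbar\,\partial_tR=[H_V,R]$. Hence a state $R_0$ with induced potential
$V_0$ is steady if $R_0=f(H_{V_0})$ for some function $f$, called its
equation of state.

The stability of such states was first studied by Markowich, Rein and
Wolansky \cite{MRW}. They take $\hbar=1$, data with $H^2$ regularity,
and $f$ continuous, strictly decreasing on its support, and of order
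$s^{-7/2-\epsilon}$ at infinity. Their result is
\begin{equation}\label{mrw}
\tfrac12\|\nabla V(t)-\nabla V_0\|_2^2\le\cH_C(R(0))-\cH_C(R_0),
\end{equation}
where $\cH_C$ is the energy-Casimir functional of $f$. The left side
sees only the density $n$, and only in $H^{-1}$. Our purpose is to
estimate the state itself in the energy norm
\[
\|R-R_0\|_E:=\hbar^3\Tr\bigl|H_{V_0}^{1/2}(R-R_0)H_{V_0}^{1/2}\bigr|.
\]
Put $d(R,R_0):=\|R-R_0\|_E+\|\nabla V-\nabla V_0\|_2^2$. We prove that
the right side of \eqref{mrw} controls $d(R(t),R_0)$ and is in turn
controlled by $d(R(0),R_0)$. Lyapunov stability in the energy norm then
follows whenever $f$ is non-increasing and the energy is finite. For the
Boltzmann and Fermi-Dirac distributions, for all power laws of finite
energy, and for all monotone states of finite rank, the estimate reads
\begin{equation}\label{intro}
\sup_{t\in\R}d(R(t),R_0)\le C\bigl(d_0+\sqrt{d_0}\bigr),
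\qquad d_0:=d(R(0),R_0),
\end{equation}
with no smallness condition. We also show that the exponent $1/2$ is
attained by actual solutions, and that stability can fail if $f$ is not
monotone.

Let us compare this with earlier work. Estimate \eqref{mrw} was extended
to the semi-relativistic system in \cite{ACV}. Dolbeault, Felmer, Loss and
Paturel \cite{DFLP} pointed out that it expresses a weak notion of
stability; for the linear equation they controlled the occupation numbers
in $\ell^p$ together with an energy excess. Compactness methods for free
energies of density operators were developed in \cite{DFM}, and in
\cite{DFL} they give orbital stability of the set of Hartree-Fock
minimizers in an energy norm. Arguments of that kind yield neither a rate
nor uniformity in $\hbar$. The quantitative results known to us concern
weaker norms. For the Boltzmann distribution the quantum Pinsker
inequality \cite{HOT} bounds the unweighted trace norm. For translation
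invariant gases, Lewin and Sabin \cite{LS1,LS2} use Klein's inequality to
bound the Hilbert-Schmidt quantity $\Tr(1-\Delta)(R-R_0)^2$; see also
\cite{HH}. We know of no earlier rate in the energy norm for
\eqref{schr}--\eqref{bc}, and of no lower bound matching \eqref{intro}.
The classical counterparts of our upper bound are the $L^p$ stability
estimates for the Vlasov-Poisson system in \cite{CCD} and the weighted
Csisz\'ar-Kullback-Pinsker inequalities of Bolley and Villani \cite{BV}.

Our starting point is the variational principle behind \eqref{mrw}.
As in dual proofs of entropy inequalities, we apply it to a perturbed
Hamiltonian. To detect the energy norm, the perturbation must be as large
as the Hamiltonian itself, and it need not commute with it. The main
point is that the resulting error is nevertheless of second order, with a
constant governed by the Lipschitz behavior of $f$ as a function of the
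inverse energy.

Section~2 fixes the setting. The stability theorem is proved in Section~3,
and Section~4 contains the two examples which show its optimality.
In Section~5 we verify that steady states exist for all the continuous
equations of state under consideration.

\section{Preliminaries}

We write $\tr:=\hbar^3\Tr$ and denote the $L^p(\Omega)$ norm by
$\|\cdot\|_p$. For non-negative operators, $\tr AR$ is understood in the
form sense. The state space is
\[
\cS:=\bigl\{R\ge0 \bigm| \tr(1-\hbar^2\Delta)R<\infty\bigr\},
\]
where $\Delta$ is the Dirichlet Laplacian. Let $G:=(-\Delta)^{-1}$. Its
kernel lies between $0$ and $1/(4\pi|x-y|)$, so $G$ maps $L^1$ to $L^2$
and $L^2$ to $L^\infty$. By Sobolev's inequality the density $n_R$ of
$R\in\cS$ lies in $L^3$, and $V_R:=Gn_R\in W^{2,3}$ is non-negative and
bounded. The energy is
\[
\cH(R):=\tr(1-\hbar^2\Delta)R+\tfrac12\|\nabla V_R\|_2^2 .
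\]

Every $R(0)\in\cS$ launches a unique global solution; see \cite{BM} for
the $H^2$ theory. Indeed, functions in $W^{2,3}$ are multipliers of $H_0^1$,
so the nonlinearity is a bounded cubic map of
$u=(\sqrt{\lambda_k}\psi_k)\in\ell^2(H^1_0)$. Picard iteration gives a
local flow which is smooth in the data. Since $e^{-it\hbar\Delta}u$ is
$C^1$ with values in $\ell^2(H_0^1)$, the usual computation shows that
$\cH$ is conserved, and the solution is global. The operators $R(t)$ are
unitarily equivalent to each other.

Let $\cM$ be the class of continuous, non-increasing functions
$f:\R\to[0,\infty)$ with
\begin{equation}\label{decay}
\int_0^\infty s^{3/2}f(s)\,ds<\infty ,
\end{equation}
and put $F(s):=\int_s^\infty f$. If $f\in\cM$ is Lipschitz on $[0,\infty)$
we define
\[
\kappa_f(s):=\esssup_{r\ge s}r^2|f'(r)|,\qquad
K(f):=\int_0^\infty s^{1/2}\kappa_f(s)\,ds ,
\]
and otherwise $K(f):=\infty$. We call $f\in\cM$ \emph{regular} if
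$K(f)<\infty$ and, for some $L\ge1$,
\begin{equation}\label{tail}
F(s)\le L\,s\,f(s),\qquad s\ge1 .
\end{equation}

\begin{remark}\label{examples}
The class $\cM$ contains the Casimir class of \cite{MRW}. The following
functions are regular: $e^{-\beta s}$; the Fermi-Dirac distribution
$(1+e^{\beta(s-s_0)})^{-1}$ and its velocity average considered in
\cite{MRW}; every $f\in\cM$ which is Lipschitz on $[0,\infty)$ and vanishes
for large $s$; and $(1+s_+)^{-p}$ in the whole range $p>5/2$ permitted by
\eqref{decay}. In \cite{MRW} one needs $p>7/2$.
\end{remark}

The domain and $\hbar$ enter our estimates only through the following lemma.

\begin{lemma}\label{count}
Let $0\le V\in L^\infty(\Omega)$, let $1\le\mu_1\le\mu_2\le\dots$ be the
eigenvalues of $H_V$, and let $m\ge0$ be non-increasing on $(0,\infty)$. Then
\[
\hbar^3\sum_k\mu_k^j\,m(\mu_k/2)\le|\Omega|\int_0^\infty s^{j+1/2}m(s)\,ds,
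\qquad j=0,1 .
\]
\end{lemma}

\begin{proof}
The Dirichlet heat kernel is bounded by the free one. Hence
\[
\hbar^3\,\#\{k\mid\mu_k\le r\}\le e\,\tr e^{\hbar^2\Delta/r}
\le e(4\pi)^{-3/2}|\Omega|\,r^{3/2}\le\tfrac1{16}|\Omega|\,r^{3/2}.
\]
If $m$ is the indicator function of $(0,r)$ or $(0,r]$, the left side of the
assertion is therefore at most
$|\Omega|(2r)^{j+3/2}/16\le|\Omega|r^{j+3/2}/(j+3/2)$, as required.
A general $m$ is a superposition of such functions.
\end{proof}

For $f\in\cM$ we define the Casimir function and the energy-Casimir
functional by
\begin{equation}\label{casimir}
C(\lambda):=-\int_0^\infty\min(\lambda,f(s))\,ds,\qquad
\cH_C(R):=\cH(R)+\tr C(R).
\end{equation}
Splitting the integral at a point $s\ge0$ gives
\begin{equation}\label{young}
C(\lambda)+\lambda s+F(s)\ge0,\quad\text{with equality if }\lambda=f(s).
\end{equation}
Thus $C(\lambda)=\sup_{s\ge0}(-\lambda s-F(s))$. The functional of
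\cite{MRW} is obtained by taking the supremum over all $s\in\R$. It is at
least as large as ours, and the two agree if $R\le f(0)$, in particular at
the steady state. So bounds in terms of our $\cH_C(R(0))-\cH_C(R_0)$ also
hold with theirs. The next lemma is a version of \cite[Lemma~3]{MRW} for
operators which need not be of Schr\"odinger type. It shows in particular
that $\cH_C$ is finite on $\cS$, where it is conserved by the flow.

\begin{lemma}\label{gibbs}
Let $f\in\cM$ and $0\le V\in L^\infty(\Omega)$. Let $A$ be self-adjoint with
form domain $H_0^1$ and $\frac12H_V\le A\le\frac32H_V$. Then
$\tr F(A)<\infty$, and
\[
\tr C(R)\ge-\tr AR-\tr F(A),\qquad R\in\cS,
\]
with equality if $R=f(A)$.
\end{lemma}

\begin{proof}
By the min-max principle $A$ has an orthonormal eigenbasis $(e_j)$ with
eigenvalues $a_j\ge\mu_j/2$. Since
$\int_0^\infty s^{1/2}F=\frac23\int_0^\infty s^{3/2}f$, Lemma~\ref{count}
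gives $\tr F(A)<\infty$. Now multiply
$-C(\lambda_k)\le\lambda_ka_j+F(a_j)$ by $|\langle e_j,\psi_k\rangle|^2$ and
sum over $j$ and $k$. The case of equality follows from that in \eqref{young}.
\end{proof}

By a \emph{steady state with equation of state $f$} we mean an $R_0\in\cS$
such that
\[
R_0=f(H_0),\qquad H_0:=H_{V_0},\qquad V_0:=V_{R_0}.
\]
We denote the eigenvalues and eigenfunctions of $H_0$ by $\mu_k$ and
$\phi_k$. The steady state is \emph{monotone} if $f$ is non-increasing on
the spectrum of $H_0$. No other condition on $f$ is hidden in the class $\cM$:

\begin{lemma}\label{interp}
Every monotone steady state has an equation of state in $\cM$. If it has
finite rank, then it has a regular one.
\end{lemma}

\begin{proof}
Redefine $f$ to be constant below $\mu_1$ and affine between consecutive
distinct eigenvalues. Since $V_0$ is bounded, Weyl's law gives
$c_1k^{2/3}\le\mu_k\le c_2k^{2/3}$. Therefore
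$c_1\sum_kk^{2/3}f(c_2k^{2/3})\le\Tr H_0R_0<\infty$, and comparison of this
sum with an integral yields \eqref{decay}. If the rank is finite, then $f$
is Lipschitz and vanishes for large $s$.
\end{proof}

Given a steady state, we use the norm and the distance from the introduction,
\[
\|Q\|_E:=\tr\bigl|H_0^{1/2}QH_0^{1/2}\bigr|,\qquad
d(R,R_0):=\|R-R_0\|_E+\|\nabla V_R-\nabla V_0\|_2^2 .
\]

\begin{remark}\label{norm}
Diagonalizing $H_0^{1/2}QH_0^{1/2}$ for $Q=R-R_0$, we can write
$Q=\sum_jy_j\proj{u_j}$ with $\hbar^3\sum_j|y_j|=\|Q\|_E$ and
$\|u_j\|_2^2+\hbar^2\|\nabla u_j\|_2^2\le1$. Hence $\|Q\|_E$ bounds
$\tr|Q|$ and the $L^1$ norms of the charge, current and kinetic energy
densities of $Q$, uniformly in $\hbar$. For fixed $\hbar$ and $\Omega$ it
also controls $\|n_R-n_{R_0}\|_3$ and $\|V_R-V_0\|_{W^{2,3}}$, so that
$d(R,R_0)\le\|Q\|_E+c\|Q\|_E^2$. Finally, since $V_0$ is bounded, replacing
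$H_0$ by $1-\hbar^2\Delta$ gives an equivalent norm.
\end{remark}

\section{Stability}

For $f,g\in\cM$ let
\[
e(f,g):=\int_0^\infty s^{3/2}\sup_{r\ge s}|f(r)-g(r)|\,ds .
\]
With $f$ we associate the following non-decreasing functions of $x\ge0$,
which depend only on $f$ and on the volume $|\Omega|$:
\begin{align*}
\omega_1(x)&:=\inf_{g\in\cM,\ K(g)<\infty}
\Bigl(4\sqrt{|\Omega|K(g)\,x}+2|\Omega|\,e(f,g)\Bigr),\\
\omega_2(x)&:=\inf_{M\ge1}
\Bigl(Mx+2|\Omega|\int_M^\infty s^{3/2}f(s)\,ds\Bigr).
\end{align*}
Our main result is the following.

\begin{theorem}\label{main}
Let $R_0$ be a steady state with equation of state $f\in\cM$, and let $R(t)$
be the solution with initial datum $R(0)\in\cS$. Put
\[
\cE:=\cH_C(R(0))-\cH_C(R_0),\qquad d_0:=d(R(0),R_0).
\]
\begin{itemize}
\item[\rm(a)] The functions $\omega_1,\omega_2$ tend to $0$ as $x\to0$, and
\[
\sup_{t\in\R}d(R(t),R_0)\le2\cE+\omega_1(\cE),\qquad 0\le\cE\le\omega_2(d_0).
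\]
\item[\rm(b)] If $f$ is regular, then
\[
\sup_{t\in\R}d(R(t),R_0)\le2L\,d_0+4\sqrt{|\Omega|K(f)L\,d_0}.
\]
\item[\rm(c)] Every monotone steady state is Lyapunov stable in the norm
$\|\cdot\|_E$. If it has finite rank, it satisfies \eqref{intro}.
\end{itemize}
\end{theorem}

In part (c) the given equation of state may be discontinuous, as it is for
fermions at zero temperature. The constants then depend on the steady
state through Lemma~\ref{interp}.

Expanding the field energy around $V_0$ gives, as in \cite{MRW},
\begin{equation}\label{split}
\cH_C(R)-\cH_C(R_0)=D(R)+\tfrac12\|\nabla V_R-\nabla V_0\|_2^2,
\end{equation}
where, by Lemma~\ref{gibbs},
\begin{align}
D(R)&:=\tr H_0(R-R_0)+\tr C(R)-\tr C(R_0)\notag\\
&\phantom{:}=\tr H_0R+\tr C(R)+\tr F(H_0)\ge0. \label{D}
\end{align}
Estimate \eqref{mrw} is the statement $D\ge0$. We need to compare $D$ with
the energy norm from both sides, and the lower bound is the central step.

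\begin{lemma}\label{lower}
For all $R\in\cS$ and all $g\in\cM$ with $K(g)<\infty$,
\[
\|R-R_0\|_E\le2D(R)+4\sqrt{|\Omega|K(g)D(R)}+2|\Omega|\,e(f,g).
\]
\end{lemma}

\begin{proof}
\emph{A perturbed Hamiltonian.}
Let $Y:=H_0^{1/2}(R-R_0)H_0^{1/2}$ and $S:=\operatorname{sign}Y$, so that
$\|S\|\le1$ and $\tr SY=\|R-R_0\|_E$. For $0<\tau\le1/2$ let $A$ be the
self-adjoint operator defined by the closed form
\[
\langle H_0^{1/2}u,(1-\tau S)H_0^{1/2}v\rangle,\qquad u,v\in H_0^1 .
\]
Then $(1-\tau)H_0\le A\le(1+\tau)H_0$. So $A$ has an orthonormal eigenbasis
$(e_k)$ whose eigenvalues satisfy
\begin{equation}\label{minmax}
|a_k-\mu_k|\le\tau\mu_k,\qquad a_k\ge\mu_k/2 .
\end{equation}
For $h\in\cM$ put $F_h(s):=\int_s^\infty h$ and
\[
\beta(h):=\tr F_h(A)-\tr F_h(H_0)+\tr(A-H_0)h(H_0).
\]
All terms are finite by Lemma~\ref{count}. We apply Lemma~\ref{gibbs} to
$A$ and insert the result into \eqref{D}. Since
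$\tr(H_0-A)(R-R_0)=\tau\tr SY$, we obtain
\begin{equation}\label{dual}
D(R)\ge\tr(H_0-A)R-\tr F(A)+\tr F(H_0)=\tau\|R-R_0\|_E-\beta(f).
\end{equation}

\emph{The term $\beta(g)$ is of second order in $\tau$.}
The matrix $U_{jk}:=\langle\phi_j,e_k\rangle$ is unitary, so that
\[
\beta(g)=\hbar^3\sum_{j,k}|U_{jk}|^2\,b(\mu_j,a_k),\qquad
b(s,r):=F_g(r)-F_g(s)+(r-s)g(s),
\]
with absolutely convergent sums. We have $b(s,r)=\int_s^r(g(s)-g(u))\,du$.
For $u$ between $s$ and $r$, the definition of $\kappa_g$ gives
$|g(s)-g(u)|\le\kappa_g(\min(s,r))\,|1/s-1/r|$. Since $\kappa_g$ is
non-increasing, \eqref{minmax} implies
\begin{equation}\label{bbound}
|b(\mu_j,a_k)|\le\bigl(\kappa_g(\mu_j/2)+\kappa_g(\mu_k/2)\bigr)
\frac{(\mu_j-a_k)^2}{\mu_ja_k}.
\end{equation}
On the other hand, evaluating the form of $A$ on $\phi_j$ and $e_k$ gives
\begin{equation}\label{key}
(\mu_j-a_k)U_{jk}=\tau\sqrt{\mu_ja_k}\,\langle\phi_j,Te_k\rangle,\qquad
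T:=SH_0^{1/2}A^{-1/2}.
\end{equation}
Here $\|T\|^2\le(1-\tau)^{-1}\le2$. Thus every row sum and every column sum
of the matrix $|\langle\phi_j,Te_k\rangle|^2$ is at most $2$. From
\eqref{bbound}, \eqref{key} and Lemma~\ref{count} we conclude that
\begin{equation}\label{betag}
\beta(g)\le4\tau^2\hbar^3\sum_k\kappa_g(\mu_k/2)\le4\tau^2|\Omega|K(g).
\end{equation}

\emph{Passage from $g$ to $f$.}
Let $m(s):=\sup_{r\ge s}|f(r)-g(r)|$. For $h\in\cM$ we can also write
\[
\beta(h)=\hbar^3\sum_k\Bigl(\int_{a_k}^{\mu_k}h(s)\,ds
-\tau\mu_k\langle\phi_k,S\phi_k\rangle\,h(\mu_k)\Bigr).
\]
By \eqref{minmax} and Lemma~\ref{count},
\[
|\beta(f)-\beta(g)|\le2\tau\hbar^3\sum_k\mu_k\,m(\mu_k/2)
\le2\tau|\Omega|\,e(f,g).
\]
Together with \eqref{dual} and \eqref{betag} this yields
\[
\|R-R_0\|_E\le\frac{D(R)}\tau+4\tau|\Omega|K(g)+2|\Omega|\,e(f,g).
\]
Choose $1/\tau=2+2\sqrt{|\Omega|K(g)/D(R)}$, or let $\tau\to0$ if $D(R)=0$.
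\end{proof}

The upper bound requires an argument because $C'(0)=-\infty$ when $f$ is
positive everywhere, and because $R$ need not commute with $R_0$.

\begin{lemma}\label{upper}
For all $R\in\cS$ and $M\ge1$,
\[
D(R)\le M\|R-R_0\|_E+2|\Omega|\int_M^\infty s^{3/2}f(s)\,ds .
\]
If \eqref{tail} holds, then $D(R)\le L\|R-R_0\|_E$.
\end{lemma}

\begin{proof}
Let $Y_\pm$ be the positive and negative parts of the operator $Y$ above,
and let $N:=H_0^{-1/2}Y_-H_0^{-1/2}\ge0$. Then $R_0\le R+N$ and
$\tr N\le\tr H_0N=\tr Y_-$. For $X\ge0$ of trace class and $a\geq0$ put
\[
J_a(X):=\tr\min(X,a)=\tr X-\tr(X-a)_+ .
\]
By \eqref{casimir},
\begin{equation}\label{layers}
D(R)=\tr Y_+-\tr Y_-+\int_{\{s>0\,|\,f(s)>0\}}
\bigl(J_{f(s)}(R_0)-J_{f(s)}(R)\bigr)\,ds .
\end{equation}
The min-max principle shows that $J_a$ is monotone, that
$J_a(X+X')\le J_a(X)+\tr X'$ for $X'\ge0$, and that $J_a(BXB)\le J_a(X)$ for
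$0\le B\le1$. For $a>0$ take $B:=\min(1,a/R_0)^{1/2}$, with $B=1$ on the
kernel of $R_0$. Then $BR_0B=\min(R_0,a)$, and therefore
\begin{equation}\label{Ja}
J_a(R_0)=J_a(BR_0B)\le J_a(BRB+BNB)\le J_a(R)+\tr B^2N .
\end{equation}
In particular, the range $s\le M$ contributes at most $M\tr Y_-$ to the
integral in \eqref{layers}. By Lemma~\ref{count} the range $s>M$ contributes
at most
\[
|\Omega|\int_M^\infty\!\!\int_0^\infty r^{1/2}f(\max(r,s))\,dr\,ds
\le\tfrac53|\Omega|\int_M^\infty s^{3/2}f(s)\,ds .
\]
This proves the first claim.

By \eqref{Ja}, the integral in \eqref{layers} is also bounded by
$\hbar^3\sum_kw_k\langle\phi_k,N\phi_k\rangle$, where
\[
w_k:=\int_{\{s>0\,|\,f(s)>0\}}\min\bigl(1,f(s)/f(\mu_k)\bigr)\,ds .
\]
If $f(\mu_k)=0$ then $w_k\le\mu_k$. Otherwise \eqref{tail} gives
$w_k=\mu_k+F(\mu_k)/f(\mu_k)\le(1+L)\mu_k$. Hence
$D(R)\le\tr Y_++L\tr Y_-$, and the second claim follows.
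\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\cH_C$ is conserved, \eqref{split} gives
\[
2D(R(t))+\|\nabla V(t)-\nabla V_0\|_2^2=2\cE,\qquad 0\le D(R(t))\le\cE .
\]
The first estimate in (a) now follows from Lemma~\ref{lower}. The second
follows from Lemma~\ref{upper} and \eqref{split} at $t=0$.

By \eqref{decay}, $\omega_2(x)\to0$ as $x\to0$. To treat $\omega_1$, let
\[
g_j(s):=\Bigl(j\int_s^{s+1/j}f(r)\,dr-\frac1j\Bigr)_+ .
\]
These functions lie in $\cM$, are Lipschitz on $[0,\infty)$ and vanish for
large $s$, so $K(g_j)<\infty$. Moreover $0\le g_j\le f$, and $g_j\to f$
uniformly on $[0,\infty)$. Thus $e(f,g_j)\to0$ by dominated convergence,
and $\omega_1(x)\to0$ as $x\to0$.

For (b), take $g=f$ in the definition of $\omega_1$ and note that
$\cE\le Ld_0$ by Lemma~\ref{upper}. Part (c) follows from (a), (b),
Lemma~\ref{interp} and Remark~\ref{norm}.
\end{proof}

\begin{remark}
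If only the wave functions are perturbed, the rate is linear. Let
$K(f)<\infty$, let $R(0)=\sum_kf(\mu_k)\proj{\psi_k}$ with $(\psi_k)$
orthonormal, and put
$\epsilon^2:=\hbar^3\sum_kf(\mu_k)\|H_0^{1/2}(\psi_k-\phi_k)\|_2^2$. Since
\[
\|H_0^{1/2}\psi_k\|_2^2-\mu_k
=\|H_0^{1/2}(\psi_k-\phi_k)\|_2^2-\mu_k\|\psi_k-\phi_k\|_2^2,
\]
we have $D(R(0))\le\epsilon^2$. For fixed $\hbar$ and $\Omega$ the initial
field changes by $O(\epsilon)$. Hence $\cE=O(\epsilon^2)$ and
$\sup_td(R(t),R_0)=O(\epsilon)$ as $\epsilon\to0$.
\end{remark}

\begin{remark}
Among steady states with an equation of state, only the monotone ones can be
local minimizers of an energy-Casimir functional. Suppose that $\mu_j<\mu_k$
and $f(\mu_j)<f(\mu_k)$. Take $\phi_j,\phi_k$ real and replace them by
$\cos\theta\,\phi_j+i\sin\theta\,\phi_k$ and
$i\sin\theta\,\phi_j+\cos\theta\,\phi_k$. This preserves all Casimirs and
changes the density by $O(\theta^2)$. So the energy changes by
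$-\hbar^3(f(\mu_k)-f(\mu_j))(\mu_k-\mu_j)\theta^2+O(\theta^4)$, which is
negative for small $\theta\neq0$.
\end{remark}

\section{Optimality}

We now show that the square root and the monotonicity assumption in
Theorem~\ref{main} are dictated by the dynamics. In this section $\hbar=1$,
and the domain is a spherical shell $\Omega_r:=\{r<|x|<1\}$.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[\rm(a)] There exist $r\in(0,1)$, a steady state $R_0$ on $\Omega_r$
with a regular equation of state $f(s)=\alpha(s_0-s)_+$, an operator $Z$ of
rank two with smooth kernel and trace zero, and $c>0$ with the following
property. For all small $\delta>0$ we have $R(0):=R_0+\delta Z\in\cS$, and
the corresponding solution satisfies
\[
\sup_{0\le t\le\delta^{-1/2}}\Tr|R(t)-R_0|\ge c\sqrt\delta .
\]
\item[\rm(b)] There exist $r\in(0,1)$ and a steady state on $\Omega_r$, with
a non-monotone equation of state $0\le f\in C_c^\infty(\R)$, which is not
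Lyapunov stable in the norm $\|\cdot\|_E$.
\end{itemize}
\end{theorem}

The steady state in (a) belongs to the class of \cite{MRW}. Even for that
class, then, the exponent $1/2$ cannot be raised by measuring the data in a
stronger norm, or the solution merely in the trace norm. The mechanism is a
resonance: a small charge, shared between two previously empty levels,
oscillates at an eigenfrequency of the steady state.

\begin{proof}
\emph{The linear problem.}
Let $Y_\ell$ be the zonal spherical harmonic given by the Legendre polynomial
of degree $\ell$. Let $X_\ell$ be the space of real $L^2$ functions of the
form $u(|x|)Y_\ell(x/|x|)$. For continuous radial $V$, the restriction of
$H_V$ to $X_\ell$ is unitarily equivalent to the Dirichlet operator
\begin{equation}\label{sl}
1-\frac{d^2}{d\rho^2}+\frac{\ell(\ell+1)}{\rho^2}+V(\rho)
\quad\text{on }(r,1).
\end{equation}
Its eigenvalues $\mu_{\ell,m}$, $m\ge1$, are simple and strictly increasing
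in both indices. Let $\phi_{\ell,m}\in X_\ell$ be normalized eigenfunctions,
with positive radial factor if $m=1$.

For $V=0$ we have $\mu_{0,m}=1+m^2\pi^2/(1-r)^2$, and
$\mu_{\ell,1}-\mu_{0,1}\to\ell(\ell+1)$ as $r\to1$. As $r\to0$ the
eigenvalues converge to those of the ball, because a point has zero
capacity. Thus $\mu_{\ell,1}\to1+j_{\ell+1/2}^2$, where $j_{\ell+1/2}$ is the
first positive zero of the Bessel function of that order. By
\cite[Table~10.6]{AS}, $j_{9/2}>8.18$ and $j_{13/2}<10.52$. Consider
\begin{equation}\label{signs}
2\mu_{4,1}-\mu_{0,1}-\mu_{6,1}\qquad\text{and}\qquad\mu_{4,1}-\mu_{0,2}.
\end{equation}
As $r\to0$ these quantities have limits greater than $13$ and $27$,
respectively. As $r\to1$ they tend to $-2$ and $-\infty$. We fix an interval
$I=[r_-,r_+]\subset(0,1)$ such that both are positive at $r_-$ and negative
at $r_+$.

\emph{Steady states of small charge.}
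Let $m=1$ for part (a) and $m=2$ for part (b). To compare different $r\in I$
we map $(r,1)$ affinely onto a fixed interval. The resolvent of \eqref{sl}
is then norm continuous in $(r,V)$. By perturbation theory for a simple
eigenvalue, $V\mapsto G(\phi_{0,m}^2)$ is bounded and Lipschitz, uniformly
in $r\in I$, on a small ball of continuous radial potentials with the
supremum norm. So for small $\Lambda\ge0$ the contraction principle gives a
solution of
\[
V_0=\Lambda G(\phi_{0,m}^2)
\]
which depends continuously on $(r,\Lambda)$ and vanishes for $\Lambda=0$.
From now on all eigenvalues and eigenfunctions refer to this potential. Put
$\phi:=\phi_{0,m}$, $\mu:=\mu_{0,m}$, $R_0:=\Lambda\proj\phi$, and
\[
\cL_-:=H_0-\mu,\qquad\cL_+:=\cL_-+2\Lambda\,\phi\,G\,\phi .
\]
Both operators leave $X_4$ invariant. There they have compact resolvents
which are norm continuous in $(r,\Lambda)$.

Let $\psi$ be a normalized solution of $i\partial_t\psi=(H_0+W(t))\psi$ with
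$W$ real. Write $\psi=\zeta\phi+\xi$ with $\zeta\in\mathbb C$ and
$\xi\perp\phi$, and put $w:=\bar\zeta\xi$. This function does not depend on
the phase of $\psi$, and
\begin{equation}\label{dens}
|\psi|^2-\phi^2=2\phi\re w+|\xi|^2-\|\xi\|_2^2\,\phi^2 .
\end{equation}
For fixed real $v\in H^2\cap H_0^1$ with $v\perp\phi$, we use
$i\dot\zeta=\mu\zeta+\langle\phi,W\psi\rangle$ and the boundedness of $v$
and $\phi$ to get
\begin{align}
i\frac d{dt}\langle v,w\rangle
&=\langle\cL_-v,w\rangle+\bar\zeta\langle v,W\psi\rangle
-\overline{\langle\phi,W\psi\rangle}\,\langle v,\xi\rangle\notag\\
&=\langle\cL_-v,w\rangle+\langle v\phi,W\rangle+O(\|W\|_2\|\xi\|_2).
\label{weq}
\end{align}

\emph{Part (a): tuning the resonance.}
Here $\mu$ is the simple lowest eigenvalue of $H_0$. So $R_0=f(H_0)$ with
$f(s)=\alpha(s_0-s)_+$, where $s_0$ lies between the first two eigenvalues
and $\alpha=\Lambda/(s_0-\mu)$. On $X_4$ both $\cL_\pm$ are positive
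definite. Let $\nu^{-2}$, $\nu>0$, be the largest eigenvalue of the compact
operator $\cL_-^{-1/2}\cL_+^{-1}\cL_-^{-1/2}$ on $X_4$, and let $y$ be a
normalized eigenvector. Then $q:=\cL_-^{-1/2}y$ and $p:=\nu\cL_+^{-1}q$ lie
in $X_4\cap H^2\cap H_0^1$ and satisfy
\begin{equation}\label{mode}
\cL_-q=\nu p,\qquad\cL_+p=\nu q .
\end{equation}
Define
\[
\Gamma:=G(p\phi)\in X_4,\qquad
\gamma:=\int\Gamma\,\phi_{4,1}\,\phi_{6,1}.
\]
For $\Lambda=0$ the eigenvalue $\nu^{-2}$ is simple,
$\nu=\mu_{4,1}-\mu_{0,1}$, and $p$ can be taken to be a positive multiple of
$\phi_{4,1}$. By the maximum principle for the radial equation, $\Gamma$
then has a positive radial factor. Also $\int_{S^2}Y_4^2Y_6>0$, since the
degrees $4,4,6$ have even sum and satisfy the triangle inequality. Hence
$\gamma>0$.

By continuity and the compactness of $I$ we can fix $\Lambda>0$ so small
that $\gamma\neq0$ for all $r\in I$, and that the continuous function
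$r\mapsto\nu-(\mu_{6,1}-\mu_{4,1})$ still changes sign on $I$; for
$\Lambda=0$ it is the first quantity in \eqref{signs}. We fix $r\in I$ with
\begin{equation}\label{res}
\nu=\mu_{6,1}-\mu_{4,1}.
\end{equation}

\emph{Part (a): growth of the perturbation.}
Let $\chi_0:=(\phi_{4,1}+\phi_{6,1})/\sqrt2$ and
$Z:=\proj{\chi_0}-\proj\phi$. For $0<\delta<\Lambda$ the solution with datum
$R_0+\delta Z$ has the form
\[
R(t)=(\Lambda-\delta)\proj{\psi(t)}+\delta\proj{\chi(t)},\qquad
\psi(0)=\phi,\quad\chi(0)=\chi_0 ,
\]
where $\psi$ and $\chi$ evolve under $H_0+W(t)$ with $W=V-V_0$. Put
\[
t_*:=\delta^{-1/2},\qquad\eta:=\sup_{0\le t\le t_*}\Tr|R(t)-R_0| .
\]
Below, constants are independent of $\delta$ and of $t\in[0,t_*]$. Taking
$t=0$ shows that $\eta\ge2\delta$. Since $G$ maps $L^1$ to $L^2$, we have
$\|W\|_2=O(\eta)$. The operator $\proj\psi-\proj\phi$ has trace norm
$2\|\xi\|_2$, so $2\Lambda\|\xi\|_2\le\eta+2\delta$ and $\|\xi\|_2=O(\eta)$.
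The function $\Gamma$ is bounded and orthogonal to $\phi^2$. Therefore
\eqref{dens} gives
\begin{align*}
\langle p\phi,W\rangle
&=(\Lambda-\delta)\int\Gamma\,(|\psi|^2-\phi^2)+\delta\int\Gamma|\chi|^2\\
&=2\Lambda\langle\phi\Gamma,\re w\rangle+\delta\int\Gamma|\chi|^2+O(\eta^2).
\end{align*}
Let $z:=\langle q,\re w\rangle+i\langle p,\im w\rangle$. Applying
\eqref{weq} with $v=q$ and with $v=p$, and using \eqref{mode}, we find
\begin{equation}\label{zeq}
\dot z=-i\nu z-i\delta\int\Gamma|\chi|^2+O(\eta^2),\qquad z(0)=0 .
\end{equation}
Since $e^{-itH_0}\chi_0$ is bounded in $L^\infty$, Duhamel's formula gives
$\|\chi(t)-e^{-itH_0}\chi_0\|_2=O(\eta t)$. By \eqref{res},
\[
\int\Gamma|\chi(t)|^2=\gamma_0+\gamma\cos\nu t+O(\eta t)
\]
with a constant $\gamma_0$. We multiply \eqref{zeq} by $e^{i\nu t}$ and
integrate, which yields
\[
|z(t_*)|\ge\tfrac12|\gamma|\,\delta t_*
-c_1\bigl(\delta+\delta\eta t_*^2+\eta^2t_*\bigr).
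\]
But $z=O(\eta)$ and $2\delta\le\eta$. Dividing by $\sqrt\delta$ we obtain
\[
|\gamma|\le c_2\Bigl(\frac\eta{\sqrt\delta}+\frac{\eta^2}\delta\Bigr),
\]
and hence $\eta\ge c\sqrt\delta$.

\emph{Part (b).}
Now $\mu=\mu_{0,2}$. Fix $\Lambda>0$ so small that $\mu_{4,1}-\mu_{0,2}$ is
still positive at $r_-$ and negative at $r_+$, and let $r_*$ be its largest
zero in $I$. For $r=r_*$ the operator $\cL_-$ is non-negative on $X_4$, with
kernel spanned by $\phi_{4,1}$. Since
$\langle\phi\phi_{4,1},G(\phi\phi_{4,1})\rangle>0$, the operator $\cL_+$ is
positive definite on $X_4$. For $r$ slightly larger than $r_*$ it remains
so, while
\[
\mu_{4,1}<\mu_{0,2}<\min(\mu_{5,1},\mu_{4,2}).
\]
We fix such an $r$. By the monotonicity of $\mu_{\ell,m}$ in its indices,
$\mu$ is a simple eigenvalue of $H_0$ on $L^2(\Omega_r)$. Thus $R_0=f(H_0)$
for a smooth bump function $f$.

On $X_4$ the operator $\cL_-$ is now invertible and has a negative
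eigenvalue. As in Grillakis' instability criterion \cite{Gr}, this produces
a growing mode. Indeed, testing with $\cL_+^{1/2}\phi_{4,1}$ shows that the
compact operator $\cL_+^{-1/2}\cL_-^{-1}\cL_+^{-1/2}$ on $X_4$ has a
negative eigenvalue $-\sigma^{-2}$, $\sigma>0$. If $y$ is an eigenvector,
then $u:=\cL_+^{-1/2}y$ and $v:=\sigma\cL_-^{-1}u$ satisfy
\[
\cL_-v=\sigma u,\qquad\cL_+u=-\sigma v .
\]
Near $R_0$ the states $\Lambda\proj\psi$ are smoothly parametrized by $w$ in
the real Banach space $H_0^1\cap\{\phi\}^\perp$. In this coordinate the
time-one map of the flow is smooth and fixes $0$. By \eqref{dens} and
\eqref{weq} the linearized flow is
\[
\partial_t\re w=\cL_-\im w,\qquad\partial_t\im w=-\cL_+\re w .
\]
So the derivative of the time-one map has the eigenvector $u+iv$ with
eigenvalue $e^\sigma>1$. A fixed point of a $C^2$ map of a Banach space is
unstable if the derivative there has spectral radius greater than one
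\cite[Theorem~5.1.5]{He}. Finally, $\Lambda w$ is the component of
$(R-R_0)\phi$ orthogonal to $\phi$, so $\|w\|_{H^1}\le c\|R-R_0\|_E$.
Conversely, $\|R-R_0\|_E\to0$ as $w\to0$ in the chart. Hence $R_0$ is
unstable in the energy norm.
\end{proof}

\section{Existence of steady states}

It remains to see that every $f\in\cM$ occurs as an equation of state. This
extends the existence result of \cite{MRW} to the decay condition
\eqref{decay}, which is necessary for finite energy by the argument in the
proof of Lemma~\ref{interp}. The proof uses standard tools; for the
monotonicity property behind uniqueness see Nier \cite{Ni}.

\begin{theorem}\label{exist}
Let $f\in\cM$. For every $\sigma\in\R$ there is exactly one steady state
$R_\sigma$ with equation of state $f(\cdot+\sigma)$. If $f\not\equiv0$, then
for every $\Lambda>0$ exactly one of these states has charge
$\tr R_\sigma=\Lambda$.
\end{theorem}

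Since $f(\cdot+\sigma)\in\cM$, Theorem~\ref{main} applies to all these states.

\begin{proof}
\emph{Existence for given $\sigma$.}
For $0\le V\in C(\overline\Omega)$ let $R(V,\sigma):=f(H_V+\sigma)$, and let
$\Psi(V,\sigma)\ge0$ be the potential induced by this operator. Fix
$\sigma_0\in\R$. By Lemma~\ref{count}, $\tr H_VR(V,\sigma)$ is bounded
uniformly in $V\ge0$ and $\sigma\ge\sigma_0$. So the densities are bounded
in $L^3$, and $\Psi$ takes its values in a compact subset of
$C(\overline\Omega)$.

The map $(V,\sigma)\mapsto R(V,\sigma)$ is continuous in operator norm, by
norm resolvent convergence. Its trace is continuous by dominated
convergence. As the operators are non-negative, the map is continuous in
trace norm. Thus the density is continuous in $L^1$, and by interpolation
in $L^2$, so $\Psi$ is continuous. Schauder's theorem gives a fixed point
$V_\sigma$ of $\Psi(\cdot,\sigma)$, and $R_\sigma:=R(V_\sigma,\sigma)$ is a
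steady state.

\emph{Uniqueness.}
Let $R=f(A)$ and $R'=f(A')$ be steady states, where $A=H_{V_R}+\sigma$ and
$A'=H_{V_{R'}}+\sigma'$ have eigenpairs $(a_j,e_j)$ and $(a_k',e_k')$. Then
\begin{align*}
&\|\nabla V_R-\nabla V_{R'}\|_2^2+(\sigma-\sigma')(\tr R-\tr R')
=\tr(A-A')(R-R')\\
&\qquad=\hbar^3\sum_{j,k}|\langle e_j,e_k'\rangle|^2
(a_j-a_k')\bigl(f(a_j)-f(a_k')\bigr)\le0 .
\end{align*}
If $\sigma=\sigma'$ or $\tr R=\tr R'$, the potentials therefore agree. In the
first case $R=R'$ at once. In the second case $R-R'$ has a sign and trace
zero, so again $R=R'$.

\emph{Prescribing the charge.}
By uniqueness and compactness, $V_\sigma$ depends continuously on $\sigma$,
and so does $\tr R_\sigma$. By Lemma~\ref{count}, $\tr R_\sigma\to0$ as
$\sigma\to\infty$. Suppose that $\tr R_\sigma$ stayed bounded along a
sequence $\sigma\to-\infty$. Then $V_\sigma$ would be bounded in $L^2$. By
the min-max principle with smooth test functions, the $k$th eigenvalue of
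$H_{V_\sigma}$ would be bounded for each $k$. Choosing $s_*$ with
$f(s_*)>0$, we would get $\liminf\tr R_\sigma\ge\hbar^3kf(s_*)$ for every
$k$, a contradiction. Hence $\tr R_\sigma$ takes every positive value.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} W.~Abou Salem, T.~Chen, V.~Vougalter,
Existence and nonlinear stability of stationary states for the
semi-relativistic Schr\"odinger-Poisson system, arXiv:1209.3446.

\bibitem{AS} M.~Abramowitz, I.~A.~Stegun,
\emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{BV} F.~Bolley, C.~Villani,
Weighted Csisz\'ar-Kullback-Pinsker inequalities and applications to
transportation inequalities,
\emph{Ann.\ Fac.\ Sci.\ Toulouse Math.} {\bf14} (2005), 331--352.

\bibitem{BM} F.~Brezzi, P.~A.~Markowich,
The three-dimensional Wigner-Poisson problem: existence, uniqueness and
approximation, \emph{Math.\ Methods Appl.\ Sci.} {\bf14} (1991), 35--61.

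\bibitem{CCD} M.~J.~C\'aceres, J.~A.~Carrillo, J.~Dolbeault,
Nonlinear stability in $L^p$ for a confined system of charged particles,
\emph{SIAM J.\ Math.\ Anal.} {\bf34} (2002), 478--494.

\bibitem{DFL} J.~Dolbeault, P.~Felmer, M.~Lewin,
Stability of the Hartree-Fock model with temperature, arXiv:0802.1577.

\bibitem{DFLP} J.~Dolbeault, P.~Felmer, M.~Loss, E.~Paturel,
Lieb-Thirring type inequalities and Gagliardo-Nirenberg inequalities for
systems, \emph{J.\ Funct.\ Anal.} {\bf238} (2006), 193--220.

\bibitem{DFM} J.~Dolbeault, P.~Felmer, J.~Mayorga-Zambrano,
Compactness properties for trace-class operators and applications to quantum
mechanics, \emph{Monatsh.\ Math.} {\bf155} (2008), 43--66.

\bibitem{Gr} M.~Grillakis,
Linearized instability for nonlinear Schr\"odinger and Klein-Gordon
equations, \emph{Comm.\ Pure Appl.\ Math.} {\bf41} (1988), 747--774.

\bibitem{HH} S.~Hadama, Y.~Hong,
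Global well-posedness of the nonlinear Hartree equation for infinitely many
particles with singular interaction, arXiv:2404.06730.

\bibitem{He} D.~Henry,
\emph{Geometric Theory of Semilinear Parabolic Equations},
Lecture Notes in Math.\ 840, Springer, 1981.

\bibitem{HOT} F.~Hiai, M.~Ohya, M.~Tsukada,
Sufficiency, KMS condition and relative entropy in von Neumann algebras,
\emph{Pacific J.\ Math.} {\bf96} (1981), 99--109.

\bibitem{LS1} M.~Lewin, J.~Sabin,
The Hartree equation for infinitely many particles I. Well-posedness theory,
\emph{Comm.\ Math.\ Phys.} {\bf334} (2015), 117--170.

\bibitem{LS2} M.~Lewin, J.~Sabin,
The Hartree and Vlasov equations at positive density, arXiv:1910.09392.

\bibitem{MRW} P.~A.~Markowich, G.~Rein, G.~Wolansky,
Existence and nonlinear stability of steady states of the
Schr\"odinger-Poisson system, arXiv:math-ph/0101020; published version in
\emph{J.\ Stat.\ Phys.} {\bf106} (2002), 1221--1239.

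\bibitem{Ni} F.~Nier,
A variational formulation of Schr\"odinger-Poisson systems in dimension
$d\le3$, \emph{Comm.\ Partial Differential Equations} {\bf18} (1993),
1125--1147.

\end{thebibliography}

\end{document}
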